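\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\allowdisplaybreaks

\begin{document}

\begin{center}
\Large\bf\boldmath
The Dynamical Mass of Massless Scalar Fields during Inflation through Order $\lambda^{5/2}$
\unboldmath
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A massless, minimally coupled scalar field with a quartic interaction acquires a dynamical mass in de~Sitter space, whose square has an expansion in $\sqrt\lambda$. The first correction to the stochastic result is known, as are parts of the second. We calculate the first four corrections completely. To this accuracy, all slow decay exponents are eigenvalues of one second-order differential operator, which we give in closed form. Its weight is the distribution of the zero mode on the sphere. Its diffusion function follows from a classical problem in the static patch, together with the seagull, bubble and sunset diagrams of a light massive field. As in earlier work beyond leading order, we assume that the late-time correlators are sums of power laws associated with a single slow variable.
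\end{abstract}

\section{Introduction}

A free, massless, minimally coupled scalar field has no de~Sitter invariant Fock vacuum~\cite{Allen}, because its long modes accumulate without bound. A potential $\lambda\phi^4/4!$ stops this infrared (IR) growth. The two-point function then decays at large invariant distance $Z$ as $|Z|^{-\Delta_1}$, like that of a free field with the dynamical mass
\begin{align}
m_{\rm dyn}^2=\Delta_1(3-\Delta_1)H^2\,.
\end{align}

Garbrecht and Rigopoulos~\cite{GR} determined this mass from a self-consistent equation that contains the seagull and sunset diagrams, and found $m^2_{\rm dyn}\approx0.195\sqrt\lambda H^2$. In fact, diagrams with any number of loops contribute at the same order~\cite{BM,GGRZ}. Their sum is described by the stochastic equation of Starobinsky and Yokoyama~\cite{SY}, which gives $0.1089\sqrt\lambda H^2$. The next-to-leading order (NLO) in $\sqrt\lambda$ was obtained in Refs.~\cite{GS,Mir}. At NNLO, Ref.~\cite{CGPR} found a higher-derivative term in the stochastic equation, and Ref.~\cite{BHS} added a correction to the diffusion coefficient. Ref.~\cite{BS} showed that the first six leading logarithms on the sphere agree with the leading-order stochastic theory. We know of no published result for $m_{\rm dyn}$ beyond NNLO.

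In the present work, we obtain $m_{\rm dyn}$ and the exponents $\Delta_n$ of the composite operators through N$^4$LO. They are the eigenvalues of the operator~(\ref{SL}), with the closed-form coefficients~(\ref{W}) and~(\ref{final}). With the renormalisation conditions stated in Section~\ref{sec:gen},
\begin{align}
\label{main}
m^2_{\rm dyn}=0.10891\sqrt\lambda\,H^2\left[1-0.0667\,\epsilon+0.555\,\epsilon^2+5.08\,\epsilon^3-8.6\,\epsilon^4+O(\epsilon^5)\right],\quad
\epsilon=\frac{\sqrt\lambda}{6\pi}\,.
\end{align}

The method rests on an observation made in Section~\ref{sec:gen}. The operator that generates the late-time decay depends locally on the potential, and at N$^4$LO it contains only finitely many universal numbers. These can be fixed where ordinary perturbation theory applies, namely for a light massive field with very weak cubic and quartic couplings. Section~\ref{sec:tree} determines the tree-level numbers in the Closed Time Path (CTP) formalism. The loop terms follow from the three diagrams studied in Ref.~\cite{GR}, now evaluated beyond their leading IR enhancement: the seagull in Section~\ref{sec:seagull}, the triscalar bubble in Section~\ref{sec:bubble} and the sunset in Section~\ref{sec:sunset}, where we also need the one-loop vertex. We return to the massless field in Section~\ref{sec:mass} and conclude in Section~\ref{sec:concl}.

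\section{Scalar Correlators in de Sitter Space and their Late-Time Generator}
\label{sec:gen}

We set $H=1$ and obtain Lorentzian correlators from the four-sphere by continuation in $Z=\cos\theta$. In terms of $\Phi=\sqrt{24\pi^2}\,\phi$, the Euclidean action is the average over the sphere of $(\nabla\Phi)^2/18+V(\Phi)$. We allow $V$ to be any polynomial of degree four. We write $\Delta_n=3\delta_n$ and $\zeta_n=\zeta(n)$.

The transform of a function $P(Z)$ is the average of $P\,{\cal C}_L$, where ${\cal C}_L$ is the Gegenbauer polynomial $C_L^{3/2}$ normalised to ${\cal C}_L(1)=1$. We regard it as a function of $z=L(L+3)/9$. The free propagator $G$ has the transform $1/(z+x)$, with $x=m^2/9=\delta(1-\delta)$. For large $\ell=3\ln(-2Z)$,
\begin{gather}
G\simeq\frac{e^{-\delta\ell}}{\delta K(2\delta)}\,,\qquad
K(p)=\frac{\Gamma(\frac32)}{\Gamma(1+\frac32p)\Gamma(\frac32-\frac32p)}=\exp\sum_{n\ge1}j_np^n\,,\\
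j_1=3-3\ln2\,,\quad j_2=\tfrac92(1-\zeta_2)\,,\quad j_3=9-\tfrac{27}4\zeta_3\,,\quad j_4=\tfrac{81}4(1-\zeta_4)\,.
\end{gather}
The transform of $G^n$ therefore has the pole $R_n/(z+x_n)$, where
\begin{align}
\label{Rn}
x_n=n\delta(1-n\delta)\,,\qquad R_n=\frac{nK(2n\delta)}{\delta^{n-1}K(2\delta)^n}\,.
\end{align}

Following Refs.~\cite{Raj,BM}, we treat the zero mode $\varphi$ of $\Phi$ exactly and the other modes perturbatively, with the propagator $\hat G=G-1/x$. The distribution of $\varphi$ is $e^{-W(\varphi)}$, where $W$ is the constraint potential. Its use as a stochastic potential was proposed in Ref.~\cite{constraint}. For the symmetric theory, we define the renormalised parameters by
\begin{align}
W''(0)=x_0=\frac{m^2}{9}\,,\qquad W''''(0)=g=\frac{\lambda}{216\pi^2}\,.
\end{align}
We normalise the field such that, at fixed $\varphi=0$, the $L=1$ modes have the propagator $1/(z+x_0)$. These conditions do not refer to a regulator, and $W$ can be measured on a lattice~\cite{Car}. By massless we mean $x_0=0$. Other conventions shift $x_0$ by $O(\lambda)$, and they are covered because we allow $x_0=O(\sqrt\lambda)$.

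Typical values of the zero mode are $\varphi\sim g^{-1/4}$, so that $y=g\varphi^2/2$ is of order $\sqrt g$. Two-loop terms in $W$ beyond $\varphi^4$ are of order $gy^3$ and first enter at N$^5$LO. Expanding the one-loop term $\frac12\sum_{L\ge1}d_L\ln(1+V''/z)$, with $d_L=(L+1)(L+2)(2L+3)/6$, we find
\begin{align}
\label{W}
W=\frac{x_0\varphi^2}{2}+\frac{g\varphi^4}{24}+w_3y^3+w_4(y^4+4x_0y^3)\,,\qquad
w_3=9\zeta_3+\frac{23}{12}\,,\quad w_4=\frac{22-135\zeta_3}{8}\,.
\end{align}

For general $V$, we denote the first four derivatives of $W$ at the point $\varphi$ by $F$, $x$, $h$ and $g$. We assign them the weights $\frac12$, $1$, $\frac32$ and $2$, such that a monomial of weight $d$ is of order $\lambda^{d/2}$. Higher derivatives of $W$ have weight above five and play no role.

Consider two renormalised local polynomials in $\Phi$, and let $f(\varphi)$ and $\tilde f(\varphi)$ be their expectation values at fixed zero mode. Integrating over the other modes gives their correlator as
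\begin{align}
\label{corr}
\int d\varphi\,e^{-W}\Big[f\tilde f+\sum_{i,k\ge1}c_{ik}(\varphi,Z)f^{(i)}\tilde f^{(k)}\Big]\,,\qquad c_{ik}=c_{ki}\,.
\end{align}
At each order, the $c_{ik}$ are polynomials in $x$, $h$ and $g$, with coefficients that are Feynman integrals independent of $V$. They grow as powers of $\ell$, {\it cf.} Refs.~\cite{Hol,BS}.

We now make the one assumption that we do not derive. Up to terms suppressed by powers of $1/Z$, the series~(\ref{corr}) is the expansion of
\begin{align}
\label{assume}
\sum_n{\cal A}_n(f){\cal A}_n(\tilde f)\,e^{-\delta_n\ell}\,,
\end{align}
where the linear functionals ${\cal A}_n$ form a complete set, with one member for each polynomial degree. This is the description by a single slow variable that underlies Refs.~\cite{GS,Mir,CGPR,BHS}.

The coefficients of $\ell^0$ and of $-\ell$ in Eq.~(\ref{corr}) define differential operators ${\cal N}$ and ${\cal E}$ that are symmetric for the weight $e^{-W}$. Since $\hat G\simeq-\ell+{\rm const}$, they start as ${\cal N}=1$ and ${\cal E}=\partial^\dagger\partial$, where $\partial^\dagger=-\partial+F$. By Eq.~(\ref{assume}), the $\delta_n$ are the eigenvalues of ${\cal L}={\cal N}^{-1/2}{\cal E}{\cal N}^{-1/2}$. This operator is symmetric and annihilates constants, so that
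\begin{align}
{\cal L}=\sum_{k\ge1}(\partial^\dagger)^k\alpha_k\,\partial^k\,,
\end{align}
where the $\alpha_k$ are universal series in $F$, $x$, $h$ and $g$.

A monomial in $\alpha_k$ with weight $d$ and $\nu$ factors contributes at N$^{d+k-1}$LO. For exponential $f$ and $\tilde f$, the bracket in Eq.~(\ref{corr}) is the exponential of the connected diagrams. Hence ${\cal N}$ and ${\cal E}$ are semiclassical kernels, and ${\cal L}$ has a regular loop expansion. Rescaling the field by $\sqrt\hbar$ shows that the loop order of the monomial is $d-\nu-k+1$, which cannot be negative. Through N$^4$LO, this excludes $k\ge3$ and leaves only $g$, $gx$ and $h^2$ in $\alpha_2$.

These three terms can be removed. Conjugation of ${\cal L}$ with the exponential of the antisymmetric operator $\partial^\dagger(\partial^\dagger\gamma-\gamma\partial)\partial$ preserves the spectrum and the above form. It shifts $\alpha_2$ by a multiple of $\gamma'$. For $\gamma=h$, $hx$ and $Fg$, we have $\gamma'=g$, $gx+h^2$ and $gx$, which span the three terms. Therefore, through N$^4$LO,
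\begin{align}
\label{SL}
{\cal L}=\partial^\dagger\alpha\,\partial=-e^{W}\partial\,e^{-W}\alpha\,\partial\,,
\end{align}
and the complete list of monomials is
\begin{align}
\label{ansatz}
\alpha=\underbrace{C(x)+Fh\,a(x)+F^2g\,b(x)+c_0F^2h^2}_{\text{tree}}
+\underbrace{g\,l(x)+h^2k(x)+c_1Fhg}_{\text{one loop}}+\underbrace{c_2g^2}_{\text{two loops}}\,.
\end{align}
The polynomials $a$ and $l$ have degree two, while $b$ and $k$ have degree one. We write $a=a_0+a_1x+a_2x^2$, and similarly for the others. The free spectrum $\delta_n=n\delta$ fixes
\begin{align}
C=\frac1{1-\delta}=1+x+2x^2+5x^3+14x^4+\dots
\end{align}

To find the remaining numbers, we expand about a minimum of $W$, placed at $\varphi=0$. In the matching, $x$, $h$ and $g$ denote the values at the minimum, and $\delta(1-\delta)=x$. We need the orders $h$, $h^2$ and $g$, and the order $g^2$ for $h=0$. To these orders, $\alpha=\sum A_i\varphi^i$ has the coefficients
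\begin{align}
\label{Taylor}
A_0&=C+gl+h^2k+g^2c_2\,,\qquad A_1=h(C'+xa)\,,\notag\\
A_2&=g(\tfrac12C'+xa+x^2b)+h^2(\tfrac12C''+\tfrac12a+xa'+x^2c_0)+g^2(\tfrac12l'+k+xc_1)\,,\\
A_4&=g^2(\tfrac18C''+\tfrac16a+\tfrac12xa'+\tfrac13xb+\tfrac12x^2b'+x^2c_0)\,.\notag
\end{align}
We use ${\cal L}\varphi^n=n(\alpha F-\alpha')\varphi^{n-1}-n(n-1)\alpha\varphi^{n-2}$ and perturbation theory in the basis of monomials. For $g=0$, this gives
\begin{align}
\label{effh}
\delta_1=A_0\Big(x-\frac{3h^2}{2x^2}\Big)-\frac{5hA_1}{2x}-\frac{2A_1^2}{A_0}+A_2\,,
\end{align}
and for $h=0$,
\begin{align}
\label{eff1}
\delta_1&=A_0\Big(x+\frac g{2x}-\frac{g^2}{2x^3}\Big)+A_2\Big(1-\frac g{x^2}\Big)+\frac3x\Big(A_4-\frac{A_2^2}{A_0}\Big)\,,\\
\label{eff2}
\delta_2-2\delta_1&=A_0\Big(\frac gx-\frac{2g^2}{x^3}\Big)+A_2\Big(4-\frac{5g}{x^2}\Big)+\frac6x\Big(4A_4-\frac{3A_2^2}{A_0}\Big)\,.
\end{align}

\section{Tree Diagrams in the CTP Formalism}
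\label{sec:tree}

At each order in $h$ and $g$, the highest power of $n$ in $\delta_n$ comes from tree diagrams, and hence from classical solutions ({\it cf.} Ref.~\cite{Badel}). These terms determine the tree part of $\alpha$ uniquely. For instance, the N$^4$LO coefficients enter at the orders $g$, $h^2$ and $g^2$ through the independent combinations $a_2+b_1$, $a_2+c_0$ and $\frac76a_2+\frac56b_1+c_0$. At lower orders, the terms of order $g$ and $g^2$ suffice.

We work in the static patch,
\begin{align}
ds^2={\rm sech}^2\chi\,(dt^2-d\chi^2-\sinh^2\!\chi\,d\Omega^2)\,,
\end{align}
with the two CTP branches displaced by half the thermal period. Let $\psi_\omega(\chi)$ be the radial mode that is regular at $\chi=0$. The shift $\chi\to\chi-i\pi$ leaves the radial equation invariant and multiplies the two waves $e^{\pm i\omega\chi}$ at the horizon by $e^{\pm\pi\omega}$. The Green function built from $\psi_\omega(\chi_<)\psi_\omega(\chi_>-i\pi)$ therefore contains the thermal factor $\coth\pi\omega$ on each of the lines ${\rm Im}\,\chi=0,\pi$, and $1/\sinh\pi\omega$ between them. It is the CTP propagator.

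The sum over the branches of a vertex becomes an integral from $0$ to $i\pi$, along a path to the right of the pole at $i\pi/2$. The path can be taken finite, because the measure decays at the horizon. The CTP diagrams are thus those of a theory on a compact complex space, whose energy levels are the decay exponents. This is the contour of Refs.~\cite{GCL,JLR,LS}, which is also that of the double cone~\cite{cone}.

We introduce $\tau=3t$, $s=3(\ln\cosh\chi-i\pi/2)$ and $\langle X\rangle=(i\pi)^{-1}\int_0^{i\pi}d\chi\tanh^2\!\chi\,{\rm sech}^2\chi\,X$. Euler's beta integral gives
\begin{align}
\label{moments}
\langle e^{ps}\cosh^2\!\chi\rangle=K(p)\,,\qquad \langle e^{ps}\rangle=-\frac{pK(p)}{1-p}\,.
\end{align}
A spherically symmetric field has the weight $\exp(-\int d\tau\,{\sf L})$, where
\begin{gather}
{\sf L}=\tfrac12\big\langle\tfrac12\cosh^2\!\chi\,\Phi_\tau^2-\tfrac12\sinh^2\!\chi\,\Phi_s^2-V\big\rangle\,,\\
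\label{eom}
\cosh^2\!\chi\,(\Phi_{ss}-\Phi_{\tau\tau})+\Phi_s-\Phi_{ss}=V'\,.
\end{gather}

Let ${\cal W}$ be the slow-roll solution of the Hamilton--Jacobi equation $V={\cal W}-\frac12{\cal W}'^2$~\cite{SB}. Set $v={\cal W}'$, and let $X(u)$ solve $X_u=v(X)$. The field $\Phi=X(u(\tau)+s)$ obeys $\Phi_s-\Phi_{ss}=V'$ and $V-\frac12\Phi_s^2=(1-\partial_s){\cal W}$. By Eq.~(\ref{moments}), its Lagrangian is
\begin{align}
\label{trial}
{\sf L}=\tfrac14(\dot u^2+1)\,\partial_u\big[K(\partial_u){\cal W}(X(u))\big]\,.
\end{align}
The classical Lagrangian of the operator~(\ref{SL}) is $\dot\varphi^2/(4\alpha)+\alpha F^2/4$. In terms of a variable $u$ defined by $\varphi_u=\alpha F$, it equals $\frac14(\dot u^2+1)\partial_uW$. The two Lagrangians agree when
\begin{align}
\label{treeid}
V(\varphi(u))=K(\partial_u){\cal W}(X(u))\,,\qquad \alpha=\varphi_u/F\,.
\end{align}
The difference between $K(\partial_u){\cal W}$ and $V(X)$ is divisible by $v^2$, and $v=V'/(1-v')$. Hence Eq.~(\ref{treeid}) defines a local series $\alpha$ of the form~(\ref{ansatz}).

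We read off its coefficients near a minimum. There, $X=e^{\delta u}+X_2e^{2\delta u}+X_3e^{3\delta u}+\dots$, with
\begin{gather}
X_2=\frac{h}{2\delta(1-3\delta)}\,,\qquad X_3=\frac{hX_2+g/6}{2\delta(1-4\delta)}\,,\\
K(\partial_u){\cal W}=\delta\Big[\tfrac12K(2\delta)e^{2\delta u}+\tfrac43X_2K(3\delta)e^{3\delta u}+(X_2^2+\tfrac32X_3)K(4\delta)e^{4\delta u}+\dots\Big]\,.
\end{gather}
Solving Eq.~(\ref{treeid}) in powers of $e^{\delta u}$ gives
\begin{align}
\label{treeA}
A_1&=\frac{2Ch}{3x}(Y_3-1)\,,\qquad Y_n=\frac{K(n\delta)}{(1-n\delta)[CK(2\delta)]^{n/2}}\,,\\
A_2&=\frac{Cg}{4x}(Y_4-1)+\frac{Ch^2}{x^2}\Big[\frac{(5-17\delta)(1-\delta)}{4(1-3\delta)^2}Y_4-\frac54-3(Y_3-1)-\frac43(Y_3-1)^2\Big]\,.\notag
\end{align}

The trial field does not solve Eq.~(\ref{eom}) exactly. The equation of motion of $u$ removes the mean of the residual $\Phi_{ss}-\Phi_{\tau\tau}$. To leading order, what remains is
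\begin{align}
\Phi_{ss}-\Phi_{\tau\tau}=(v^2-\dot\varphi^2)v''\,\hat s=4\delta_nh\,\hat s\,,\qquad \hat s=s-j_1\,,
\end{align}
where $\delta_n=(F^2-\dot\varphi^2)/4$ is the energy of the orbit. This residual is a source for the fast modes. Because the action is stationary, it enters quadratically and adds $4Ih^2\delta_n^2$ to ${\sf L}$, where
\begin{align}
I=\big\langle\hat s\cosh^2\!\chi\;z^{-1}\,\hat s\cosh^2\!\chi\big\rangle
\end{align}
and $z=-\nabla^2/9$ acts on static functions. The new term is of order N$^4$LO, so corrections to it can be dropped.

To evaluate $I$, let $\Lambda=\ln(2\cosh\chi)-i\pi/2$ and $P=\int_0^\chi\Lambda\,d\chi$, which vanishes at both ends of the path. One quadrature of the static equation gives
\begin{align}
I=\frac{81}{i\pi}\int_0^{i\pi}\!d\chi\,(P\coth\chi-\Lambda)^2=\frac{81}{i\pi}\int_0^{i\pi}\!d\chi\,(P^2+\Lambda^2)\,,
\end{align}
where the two integrands differ by $(P^2\coth\chi)'$. For $\chi=i(\vartheta+\pi/2)$, we have
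\begin{align}
\Lambda=i\vartheta-\sum_{n\ge1}\frac{e^{-2in\vartheta}}{n}\,,\qquad P=\frac{\pi^2}6-\frac{\vartheta^2}2+\sum_{n\ge1}\frac{e^{-2in\vartheta}}{2n^2}\,.
\end{align}
The averages of $\Lambda^2$ and $P^2$ over $|\vartheta|<\pi/2$ are $-\zeta_2$ and $\frac74\zeta_4$. Thus
\begin{align}
I=81\big(\tfrac74\zeta_4-\zeta_2\big)\,.
\end{align}

The total derivative $\partial_\tau(\dot\varphi\gamma)=F(F\gamma)'-4\delta_n\gamma'$ averages to zero over a closed orbit. For $\gamma=hx-Fg$, this shows that the new term is equivalent to adding $I(Fhx^2-F^2gx+F^2h^2)$ to $\alpha$. We expand Eq.~(\ref{treeA}) with $\delta=x+x^2+2x^3+5x^4+\dots$, compare with Eq.~(\ref{Taylor}) and add this contribution. The result is
\begin{align}
\label{tree}
a_0&=2j_2+\tfrac54\,,\qquad a_1=10j_3+9j_2+\tfrac{229}{24}\,,\qquad b_0=2j_3+j_2+\tfrac{29}{24}\,,\notag\\
a_2&=38j_4+55j_3+3j_2^2+\tfrac{159}4j_2+\tfrac{10715}{192}+I\,,\\
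b_1&=18j_4+17j_3+5j_2^2+\tfrac{49}4j_2+\tfrac{2965}{192}-I\,,\notag\\
c_0&=14j_4+11j_3+7j_2^2+\tfrac{51}4j_2+\tfrac{2143}{192}+I\,.\notag
\end{align}

\section{Quartic Coupling: The Seagull Diagram}
\label{sec:seagull}

We denote the positions of the exact poles by $z=-\mu_n$, where $\mu_n=\delta_n(1-\delta_n)$. The non-zero modes in the seagull diagram are already contained in $W$. Only the zero mode remains, so that $\mu_1=x+g/(2x)$. At order $g$, Eq.~(\ref{eff1}) then reads
\begin{align}
\frac1{2x(1-2\delta)}=\frac C{2x}+\frac{C'}2+x(l+a+xb)\,.
\end{align}
Since $C'=C^2/(1-2\delta)$, the first three terms cancel, and
\begin{align}
\label{l}
l=-a-xb\,.
\end{align}

At the same order, the chain of bubbles in the correlator of $\Phi^2$ shifts its pole by $gR_2/2$. This gives $\delta_2-2\delta_1=gR_2/[2(1-4\delta)]=gCY_4/x$. Eqs.~(\ref{eff2}) and~(\ref{treeA}) give the same function, exactly in $x$. This checks the static-patch calculation against the sphere.

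\section{Triscalar Coupling}
\label{sec:bubble}

Let $B$ and $\hat B$ be the transforms of $G^2$ and $\hat G^2$, such that $B(0)=1/x^2+\hat B(0)$. The curvature $x$ of $W$ contains the term $-h^2\hat B(0)/2$. The zero-mode tadpole displaces the field by $-h/(2x^2)$. Adding the bubble self-energy, we obtain
\begin{align}
\label{muh}
\mu_1=x-\frac{h^2}{x^2}-\frac{h^2}2\big[B(-x)-B(0)\big]\,.
\end{align}
We separate the pole~(\ref{Rn}) and expand the rest:
\begin{align}
\label{Breg}
B=\frac{R_2}{z+x_2}+B_{\rm reg}\,,\qquad B_{\rm reg}(z)=B_{\rm reg}(0)+(B_1+B_{11}x)z+B_{20}z^2+\dots
\end{align}

The bubble is known as a hypergeometric series~\cite{MM}, but a recurrence in $L$ is more useful here ({\it cf.} Ref.~\cite{BCM}). With $M=9x$, the equation $\nabla^2G=MG$ implies, for $\theta\ne0$,
\begin{align}
(\sin\theta\,\partial_\theta+6\cos\theta)(\nabla^2-2M)G^2=2M\sin\theta\,\partial_\theta G^2\,.
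\end{align}
We use $(2L+3)Z{\cal C}_L=(L+3){\cal C}_{L+1}+L{\cal C}_{L-1}$ and $(2L+3)\sin\theta\,\partial_\theta{\cal C}_L=L(L+3)({\cal C}_{L+1}-{\cal C}_{L-1})$. For $\beta_L=B/27$, this gives
\begin{multline}
(L+1)(L+3)(L^2+6L+4M)\beta_L-(L+2)(L+4)(L^2+4L-5+4M)\beta_{L+2}\\
=(2L+5)\big[(L+1)(L+4)+{\rm const}\big]\,.
\end{multline}
The right-hand side is the transform of the two contact terms at $\theta=0$. The first is fixed by the flat-space behaviour $\beta_L\simeq-\ln L$. The second only adds a constant to $\beta_L$. The homogeneous solution is fixed by the residue $R_2$.

Let $q=L(L+3)$ and $\Psi=\psi(L+2)-\psi(1)$, where $\psi$ is the digamma function. One verifies by substitution that, up to a constant and to $O(M^2)$,
\begin{align}
\label{bubble}
\beta_L=\frac6{Mq}+\Big(\frac4q-1\Big)\Psi-\frac{14}{3q}-\frac{12}{q^2}
-M\Big[\Big(\frac8{q^2}+\frac2{q+2}\Big)\Psi+\frac2{27q}-\frac{32}{3q^2}-\frac{24}{q^3}\Big]\,.
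\end{align}
When expanded in $M$, the pole term of Eq.~(\ref{Breg}) produces only negative powers of $q$. The other powers belong to $B_{\rm reg}$. With $\Psi=1+(\zeta_2-1)L-(\zeta_3-1)L^2+(\zeta_4-1)L^3+\dots$ and $L=q/3-q^2/27+2q^3/243+\dots$, we find
\begin{align}
B_1&=225-117\zeta_2-108\zeta_3\,,\qquad B_{20}=153\zeta_2+459\zeta_3+324\zeta_4-936\,,\notag\\
B_{11}&=\tfrac{6093}2-873\zeta_2-432\zeta_3-648\zeta_4\,.
\end{align}
Only $B_1$ and the combination $B_2=B_{11}-B_{20}$ appear below.

The term of order $h^2$ in $\delta_1$, divided by $Ch^2/x^2$, is according to Eq.~(\ref{muh})
\begin{multline}
-\tfrac32-\tfrac52\delta-(4j_2+\tfrac{15}2)\delta^2-(24j_3+12j_2+\tfrac{45}2)\delta^3\\
-(112j_4+72j_3+16j_2^2+44j_2+68)\delta^4+\tfrac12(1+\delta)(B_1x^3+B_2x^4)\,.
\end{multline}
According to Eq.~(\ref{effh}), it is
\begin{multline}
-\tfrac32-\tfrac52\delta-(4j_2+\tfrac{15}2)\delta^2-(10j_3+5j_2+\tfrac{385}{24})\delta^3\\
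+(14j_4+11j_3-j_2^2-\tfrac54j_2-\tfrac{1625}{192}+I)\delta^4+kx^3/C\,.
\end{multline}
The first three terms agree without any adjustment. The remaining two give
\begin{align}
\label{k}
k_0&=-14j_3-7j_2-\tfrac{155}{24}+\tfrac12B_1\,,\\
k_1&=-126j_4-139j_3-15j_2^2-\tfrac{283}4j_2-\tfrac{16391}{192}-I+B_1+\tfrac12B_2\,.\notag
\end{align}

\section{Quartic Coupling: The One-Loop Vertex and the Sunset Diagram}
\label{sec:sunset}

We first determine $c_1$ from the pole in the correlator of $\Phi^2$. The bare coupling is $g+\frac32g^2\hat B(0)$. Self-energy insertions replace $\delta$ by $\delta_1$, and the direct channel is a chain of bubbles. The two crossed channels act as a perturbation of the state with two quanta. On the contour of Section~\ref{sec:tree}, each quantum supplies the static density $J=e^{\delta(s-\tau)}e^{\delta(s+\tau)}=e^{ps}$, where $p=2\delta$. A crossed kernel $Q(z)$ is therefore equivalent to a contact vertex of strength $[Q]=\langle JQJ\rangle/\langle J^2\rangle$. Altogether,
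\begin{align}
\label{mu2}
\mu_2=2\delta_1(1-2\delta_1)+\tfrac12R_2(\delta_1)\Big\{g+g^2\Big(\tfrac32\hat B(0)-\tfrac12B_{\rm reg}(-x_2)-[B]\Big)\Big\}\,.
\end{align}

We have $zJ=-[p(1-p)+p^2\cosh^2\!\chi]J$. Eq.~(\ref{moments}) then gives $[z]=-\delta$ and $[z^2]=O(\delta^3)$. The higher terms of $B_{\rm reg}$ are also $O(\delta^3)$, because $zJ=-p+O(p^2)$ and $\langle zX\rangle=0$ for any regular $X$. For the pole term, we set $\tilde s=s-(\ln K)'(2p)$ and use the identity
\begin{align}
(z+x_2)U=J+\frac{p^2\tilde sJ\cosh^2\!\chi}{1-2p}\,,\qquad U=\frac{(2/p-\tilde s)J}{1-2p}\,.
\end{align}
Calling the last term in the first equation $r$, we have $\langle J(z+x_2)^{-1}J\rangle=\langle JU\rangle-\langle Ur\rangle+\langle r(z+x_2)^{-1}r\rangle$. The first two terms follow from Eq.~(\ref{moments}). The third is $p^4I+O(p^5)$, since $r$ is orthogonal to the light mode $J$. Hence
\begin{align}
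\Theta\equiv\Big[\frac1{z+x_2}\Big]=\frac1{1-4\delta}\Big(\frac3{4\delta}-\frac1{1-4\delta}-\delta\,(\ln K)''(4\delta)\Big)-4I\delta^3+O(\delta^4)\,.
\end{align}
The divergent constant $B_{\rm reg}(0)$ cancels in Eq.~(\ref{mu2}), and the coefficient of $g^2$ in the braces becomes
\begin{align}
\frac32\Big(\frac{R_2}{x_2}-\frac1{x^2}\Big)-R_2\Theta+2xB_1+2x^2B_2\,.
\end{align}

The coefficient of $g^2/x^3$ in $\delta_2-2\delta_1$ is then
\begin{multline}
-2-\tfrac92x-(4j_2+9)x^2+(24j_3+8j_2+39+2B_1)x^3\\
+(384j_4+384j_3+64j_2^2+284j_2+738+8I+6B_1+2B_2)x^4\,.
\end{multline}
With Eqs.~(\ref{tree}), (\ref{l}) and~(\ref{k}), Eq.~(\ref{eff2}) reproduces the first line without any adjustment. Its coefficient of $x^4$ is
\begin{align}
4(l_2+k_1+c_1)+1424j_4+1496j_3+232j_2^2+974j_2+\tfrac{38213}{24}+32I\,.
\end{align}
It follows that
\begin{align}
\label{c1}
c_1=-78j_4-67j_3-19j_2^2-\tfrac{199}4j_2-\tfrac{10931}{192}-5I+\tfrac12B_1\,.
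\end{align}

It remains to find $c_2$ from $\delta_1$. Let $S$ and $\hat S$ be the transforms of $G^3$ and $\hat G^3$, including the field renormalisation. Then $S(0)=1/x^3+3\hat B(0)/x+\hat S(0)$. The curvature $x$ contains the term $-g^2\hat S(0)/6$. We iterate the seagull diagram once, with the bare coupling given above and with $\partial_xG(1)=-B(0)$. Adding the sunset diagram gives
\begin{align}
\label{mu1}
\mu_1=x+\frac g{2x}-\frac{5g^2}{12x^3}-\frac{g^2}6\big[S(-x)-S(0)\big]\,.
\end{align}
Because $G=1/x+\hat G$, the regular part of $S$ is $3B_{\rm reg}/x$ plus the regular part of $\hat S$. If $\sigma$ is the slope of the latter at $z=x=0$, then
\begin{align}
S(-x)-S(0)=\frac{R_3}{x_3-x}-\frac{R_3}{x_3}-3(B_1+B_2x)-\sigma x+O(x^2)\,.
\end{align}

For $x=0$, we have $\hat G=3[1/(2\eta)-\ln\eta-\frac73]$, where $\eta=(1-Z)/2$. The transform of $\eta^{-\kappa}$ is
\begin{align}
\frac{6\,\Gamma(2-\kappa)\Gamma(L+\kappa)}{\Gamma(\kappa)\Gamma(L+4-\kappa)}\,.
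\end{align}
Expanding about $\kappa=3,2,1,0$ yields all terms of $\hat G^3$. For $L\ge1$,
\begin{align}
\label{sunset}
\frac{\hat S}{81}=\Big(\frac{12}q-3\Big)\Psi^2+\Big(\frac q4+\frac{21}2-\frac{28}q-\frac{36}{q^2}\Big)\Psi+\frac{49}{3q}+\frac{48}{q^2}+\frac{54}{q^3}+s_0+s_1q\,,
\end{align}
where $s_0$ and $s_1$ contain the counterterms. At $L=1$, this equals $\frac{1085}{96}+s_0+4s_1$. Setting $L=0$ before expanding in $\kappa$ gives $\frac{1435}{162}+s_0$. Our normalisation of the field requires these two values to be equal, so that $s_1=-\frac{6335}{10368}$. The slope $\sigma$ is $729$ times the coefficient of $q$ in the Laurent expansion of Eq.~(\ref{sunset}):
\begin{align}
\sigma=\tfrac{130473}{128}-\tfrac{1917}2\zeta_2-324\zeta_3+1458\zeta_4\,.
\end{align}

By Eq.~(\ref{mu1}), the coefficient of $g^2/x^3$ in $\delta_1$ is
\begin{multline}
-\tfrac12-x-(2j_2+\tfrac72)x^2-(16j_3+14j_2+\tfrac{185}{12}-\tfrac12B_1)x^3\\
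-(104j_4+128j_3+24j_2^2+90j_2+\tfrac{931}{12}-B_1-\tfrac12B_2-\tfrac16\sigma)x^4\,.
\end{multline}
Once more, Eq.~(\ref{eff1}) reproduces the first line identically. Its coefficient of $x^4$ is
\begin{align}
c_2+l_2+k_1+c_1+136j_4+124j_3+20j_2^2+67j_2+\tfrac{5405}{48}+4I\,,
\end{align}
such that
\begin{align}
\label{c2}
c_2=20j_4+26j_3-2j_2^2+\tfrac{31}2j_2+\tfrac{2243}{96}+2I-\tfrac12B_1+\tfrac16\sigma\,.
\end{align}
Eqs.~(\ref{tree}), (\ref{l}), (\ref{k}), (\ref{c1}) and~(\ref{c2}) determine the generator through N$^4$LO.

\section{The Dynamical Mass}
\label{sec:mass}

For the massless field, Eq.~(\ref{W}) gives, to the required accuracy,
\begin{align}
x=y+15w_3gy^2\,,\qquad h^2=2gy\,,\qquad Fh=\tfrac23y^2\,,\qquad F^2g=\tfrac29y^3\,.
\end{align}
We insert these into Eq.~(\ref{ansatz}) and use $\zeta_2^2=\frac52\zeta_4$. This yields our main result,
\begin{align}
\label{final}
\alpha={}&1+y+\big(\tfrac{53}6-6\zeta_2\big)y^2+\big(9\zeta_2-\tfrac{41}4\big)g\notag\\
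&+\big(\tfrac{2798}{27}-28\zeta_2-48\zeta_3\big)y^3+\big(162\zeta_3-9\zeta_2-\tfrac{800}3\big)gy\notag\\
&+\big(\tfrac{105883}{72}-481\zeta_2-306\zeta_3-279\zeta_4\big)y^4\\
&+\big(2205\zeta_2+1656\zeta_3+2997\zeta_4-\tfrac{310741}{36}\big)gy^2\notag\\
&+\big(\tfrac{575233}{768}-252\zeta_2-\tfrac{351}2\zeta_3+\tfrac{81}4\zeta_4\big)g^2\,.\notag
\end{align}
For each fixed $n$, the $n$th non-zero eigenvalue of the operator~(\ref{SL}), expanded in $\sqrt\lambda$, equals $\Delta_n/3$ up to a relative error $O(\lambda^{5/2})$.

At leading order, this is the operator of Ref.~\cite{SY}. At NLO, the substitution $\varphi\to\varphi+g\varphi^3/12$ makes the diffusion constant and adds $g^2\varphi^6/72-g\varphi^2/4$ to $W$. The second term is a redefinition of the mass. The first is the correction $\lambda^2\phi^6/(648H^2)$ to the potential that is known from Refs.~\cite{GS,Mir}.

To obtain numbers, we set $g=\epsilon^2/6$, $y=\epsilon\xi^2$ and $\Delta_1=\epsilon E/4$. If $f$ is the first non-constant eigenfunction, then $\Xi=\alpha e^{-W/2}f_\xi$ is the nodeless solution of
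\begin{align}
\label{partner}
-\Xi_{\xi\xi}+\big(\tfrac14W_\xi^2+\tfrac12W_{\xi\xi}\big)\Xi=E\,\Xi/\alpha\,.
\end{align}
For $\epsilon=0$, the potential is $4\xi^6+6\xi^2$. Adding $\sum_iv_i\xi^{2i}$ to it changes the lowest eigenvalue to
\begin{align}
\label{RS}
E_0+\sum_iT_iv_i-\sum_{i,k}Q_{ik}v_iv_k+10^{-4}\,v_1^2\,(1.11v_1+3.37v_2-0.039v_1^2)+\dots\,,
\end{align}
where $E_0=2.737185$ and
\begin{gather}
T_1,\dots,T_5=0.161353,\ 0.072175,\ 0.050059,\ 0.04553,\ 0.05019\,,\\
10^3Q_{11},\dots,10^3Q_{14}=3.3275,\ 2.686,\ 2.547,\ 2.840\,,\qquad 10^3Q_{22}=2.415\,.\notag
\end{gather}

We evaluated these constants by hand, in the basis of the even orthonormal polynomials for the weight $e^{-\xi^4}$. In this basis, the unperturbed operator and $\xi^2$ are both tridiagonal, and the eigenvalue is a rapidly converging continued fraction. We kept polynomials up to degree about fourteen and obtained the higher moments from virial identities. The decimals carry no rigorous error bound, but $E_0/2=1.36859$ agrees with Ref.~\cite{SY}.

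The perturbation in Eq.~(\ref{partner}) consists of $E(1-1/\alpha)$ and the terms in $w_3$ and $w_4$. Inserting it into Eq.~(\ref{RS}) and solving for $E$ by iteration, we find
\begin{align}
E=2.73719+0.44165\,\epsilon+1.722\,\epsilon^2+14.72\,\epsilon^3-16.8\,\epsilon^4+O(\epsilon^5)\,.
\end{align}
Eq.~(\ref{main}) follows from $m^2_{\rm dyn}/H^2=\frac34\epsilon E-\frac1{16}\epsilon^2E^2$.

\section{Discussion and Conclusions}
\label{sec:concl}

We have calculated the self-regulating mass of $\phi^4$ theory in de~Sitter space through order $\lambda^{5/2}$. This completes the NNLO result and adds two further orders. The same operator gives the exponents of all slow composite operators. In the form~(\ref{ansatz}), it also applies when a small mass or a trilinear coupling is present.

The calculation confirms the central role that Ref.~\cite{GR} assigned to the seagull, bubble and sunset diagrams, although for a different reason. Diagrams with more loops do contribute. Through N$^4$LO, however, their effect on the exponents is fixed by locality in field space, once these diagrams, the one-loop vertex and the trees are known. For the trilinear coupling, Eq.~(\ref{muh}) gives the leading shift $-3h^2/(2x^2)$. It is negative, so this interaction alone lowers the mass, contrary to the self-consistency relation proposed in Ref.~\cite{GR}.

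The matching is overdetermined, which tests both the assumption~(\ref{assume}) and the algebra. The exponent of $\Phi^2$ at order $g$ is reproduced exactly in the mass. Three coefficients at order $h^2$ and eight at order $g^2$ are reproduced without free parameters, and two of the latter test the one-loop terms at N$^3$LO. The poles at $q=0$ of Eqs.~(\ref{bubble}) and~(\ref{sunset}) agree with the residues~(\ref{Rn}). The N$^4$LO loop coefficients themselves are each fixed by a single equation.

Our result is a statement about the asymptotic expansion in $\sqrt\lambda$, and it relies on Eq.~(\ref{assume}). Its coefficients refer to the mass and coupling defined by the distribution of the zero mode. We have not converted these to the $\overline{\rm MS}$ scheme, and we have not compared our NNLO terms with the partial results of Refs.~\cite{CGPR,BHS}, which use other schemes. At N$^5$LO, the list~(\ref{ansatz}) acquires loop terms that the present data do not fix, and diagrams that mix the cubic and quartic vertices would be needed.

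\end{document}
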